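\documentclass[aps,prd,nofootinbib,preprint,tightenlines]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Loop quantum cosmology of $k=1$ FLRW:\\ Sharp bounds on density and expansion in the exact quantum theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the closed FLRW model of loop quantum cosmology with a massless scalar field, in both the curvature and the connection based quantizations. Corichi and Karami found that inverse volume corrections bound the energy density and the expansion in the effective theory. We answer the corresponding question in the exact quantum theory. Both observables are bounded operators in each superselection sector. A bound common to all sectors exists only if the factor ordering obeys an explicit criterion, which the two orderings of Corichi and Karami violate. For states with scalar momentum at least $P$, we find the optimal bounds as $P\to\infty$. These do not depend on the ordering, the sector or the inverse corrections. In particular, the largest density equals the effective bounce density minus a quantum correction fixed by the first zero of the Airy function. Finally, we prove that suitable exact states follow the effective trajectory through a number of cycles that grows like a power of the momentum, and that they display the two alternating bounces of the connection based quantization.
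\end{abstract}

\maketitle

\section{Introduction}

Whether quantum gravity removes the big bang can be turned into a quantitative question: is there an upper limit to the energy density, and what is its value? For the flat FLRW model, loop quantum cosmology (LQC) gives a precise answer. The singularity is replaced by a bounce \cite{aps}, and in the soluble version of the model no physical state exceeds a critical density $\rho_c$ \cite{slqc}. This bound is reflected in an exponential cutoff of the eigenfunctions \cite{craig}. For the original version of the model, Kami\'nski, Lewandowski and Paw{\l}owski showed that the density operator has essential spectrum $[0,\rho_c]$. They argued that any eigenvalues above $\rho_c$ are irrelevant for states of large scalar momentum \cite{klp}. The accuracy of the effective equations is also understood analytically in the flat case \cite{cm,rwe}.

Much less is known for the closed model, which has two quantizations. In the {\em curvature based} one, the constraint is essentially self-adjoint \cite{skl}, and numerical evolutions agree with the effective equations \cite{apsv}. In the {\em connection based} one, the effective universe alternates between two different bounces \cite{ck2}, but the quantum evolution was left open. Without inverse volume corrections, the effective density is unbounded in both theories, and so is the expansion in the second \cite{ck2,gs}. Corichi and Karami showed that the corrections bound both quantities on the whole effective phase space \cite{ck}. To our knowledge, later work on these bounds has stayed at the effective level. It has shown that they are sensitive to the form of the corrections \cite{swe} and lie far above $\rho_c$ \cite{ds}. Moreover, as \cite{ck} points out, the corrections act at Planck volumes, where the effective equations have no justification.

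Our aim is to replace these effective statements by theorems on the quantum theory. First, we determine for which factor orderings the absolute bounds of \cite{ck} have a quantum counterpart. They have none for the two orderings used there, while for another ordering they hold as operator inequalities. Second, we compute the supremum $\rho_{\max}(P)$ of the mean density over all times and all physical states whose scalar momentum is at least $P\hbar\sqrt{12\pi G}$. For the connection and curvature based theories, respectively, we obtain
\begin{align}
\frac{\rho_{\max}(P)}{\rho_c}&=1+2dP^{-1/3}+\Big(\frac53+\gamma^2\Big)d^2P^{-2/3}-a_1\Big(\frac{2d}{3}\Big)^{2/3}P^{-8/9}+o(P^{-8/9}),\label{main1}\\
\frac{\rho_{\max}(P)}{\rho_c}&=1+\gamma^2d^2P^{-2/3}-a_1\Big(\frac{2\gamma^2d^2}{3}\Big)^{2/3}P^{-10/9}+o(P^{-10/9}).\label{main2}
\end{align}
Here $\gamma$ is the Barbero-Immirzi parameter, $d$ is a constant defined below, and $-a_1\approx-2.338$ is the first zero of the Airy function. We also find the optimal bound on the expansion. Third, we derive the effective dynamics from the quantum theory, with an error small enough to separate the two bounces.

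We fix notation in Sec.~\ref{s2} and define the quantum theories in Sec.~\ref{s3}. Self-adjointness and the absolute bounds are treated in Sec.~\ref{s4}, and the optimal bounds in Sec.~\ref{s5}. The effective theory is derived in Sec.~\ref{s6}, and Sec.~\ref{s7} contains a discussion.

\section{Preliminaries: The closed FLRW Model}
\label{s2}

We use the conventions of \cite{ck}. The gravitational variables are the volume $V$ of the three-sphere and its conjugate $\beta$. With $\lambda^2$ the area gap, set
\[
\vartheta=(2\pi^2)^{1/3},\qquad V_c=2\pi\gamma\lambda\ell_{\rm Pl}^2,\qquad \rho_c=\frac{3}{8\pi G\gamma^2\lambda^2},\qquad \theta_c=\frac{3}{2\gamma\lambda}.
\]
We work with $b=\lambda\beta$ and with $n$, where $V=2V_c|n|$ and the sign of $n$ is the orientation of the triad. The label $v$ of \cite{ck} is $2n$. Spatial curvature and the inverse correction to the gravitational constraint enter through
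\[
D(n)=d\,\sgn(n)|n|^{-1/3},\qquad d=\lambda\vartheta(2V_c)^{-1/3},\qquad A(n)=\min(1,2|n|).
\]
Note that $AD^2\le D_c^2$, where $D_c:=D(1/2)=\lambda\vartheta V_c^{-1/3}$.

Let $\sigma=1$ label the connection based theory and $\sigma=0$ the curvature based one. In the latter we rename $b-D$ as $b$, which is a canonical transformation. Define
\be
r(n,b)=(\sin b-\sigma D)^2+W,\qquad W=\gamma^2D^2+(1-\sigma)(D^2-\sin^2D).
\ee
For $n>0$ the effective density and expansion are $\rho=\rho_cAr$ and $\theta=\theta_cA\,\partial_br$. The bounds of \cite{ck} are
\be\label{eff}
\rho\le\rho_c\big[1+2\sigma D_c+(1+\gamma^2)D_c^2\big],
\ee
together with $|\theta|\le\theta_c$ for $\sigma=0$ and $|\theta|\le2\theta_c(1+D_c)$ for $\sigma=1$. For the usual values $\gamma\approx0.24$ and $\lambda^2=4\sqrt3\pi\gamma\ell_{\rm Pl}^2$, the right side of (\ref{eff}) is about $27\rho_c$ when $\sigma=1$.

For the scalar field we use $\tau=\sqrt{12\pi G}\,\phi$ and $\omega=|p_\phi|/(\hbar\sqrt{12\pi G})$. At large volume, where the inverse corrections are of relative order $n^{-2}$, the effective equations are
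\be\label{eom}
t(n,b):=n^2r(n,b)=\omega^2,\qquad \dot n=\partial_bh,\qquad \dot b=-\partial_nh,\qquad h:=t/2\omega,
\ee
with dots denoting $d/d\tau$. For $n>0$, the maximum of $r$ over $b$ is attained at $b=-\pi/2$ and equals $r_+=(1+\sigma D)^2+W$. For large $n$ the function $r_+$ decreases and $t_+:=n^2r_+$ increases. For large $P$ define
\be
t_+(n_P)=P^2,\qquad r_P=r_+(n_P),\qquad \ell=|r_+'(n_P)|^{-1/3}.
\ee
Thus $n_P$ gives the minimum volume, and $\rho_cr_P$ the maximum density, of the effective solution with $\omega=P$. One has $n_P/P\to1$, and
\be\label{rP}
\begin{aligned}
\sigma=1:&\quad r_P=1+2dP^{-1/3}+(\tfrac53+\gamma^2)d^2P^{-2/3}+O(P^{-1}),&\ell^{-3}&\sim\tfrac23dP^{-4/3},\\
\sigma=0:&\quad r_P=1+\gamma^2d^2P^{-2/3}+O(P^{-4/3}),&\ell^{-3}&\sim\tfrac23\gamma^2d^2P^{-5/3}.
\end{aligned}
\ee

\section{Loop Quantization}
\label{s3}

Wave functions are square summable functions of $n$, with $(e^{ib}\psi)(n)=\psi(n+1)$. The constraint preserves the sectors $n\in\epsilon+\mathbb Z$, where $-1/2<\epsilon\le1/2$. Let $T=\sin b-\sigma D$. We write the gravitational constraint at unit lapse as $-2\rho_cV_cH$, where
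\be\label{H}
H=|n|^{1/2-\alpha}A^{\mu}\;T\;|n|^{2\alpha}A^{1-2\mu}\;T\;A^{\mu}|n|^{1/2-\alpha}+|n|AW,\qquad 0\le\alpha,\mu\le\tfrac12 .
\ee
The parameters $(\alpha,\mu)$ label the factor ordering. For $\sigma=1$, the choices $(1/2,0)$ and $(1/6,0)$ give the operators $\hat{\mathcal C}^{(1)}$ and $\hat{\mathcal C}^{(2)}$ of \cite{ck}.\footnote{We keep $A\ge0$ and let $D$ carry the orientation, as the factors $\sgn(v)$ in the difference equations of \cite{ck} do. We set $D(0)=0$ and $0^0=1$.} For $\sigma=0$ we follow \cite{apsv} and represent $\sin(b-D)$ by $e^{iF}\sin b\,e^{-iF}$, with $F'=D$. In (\ref{H}) these phases have been removed by a unitary map that commutes with the volume.

The matter constraint is $\frac12p_\phi^2V\widehat{V^{-2}}$. The inverse volume operator of \cite{ck} is $\widehat{V^{-2}}=B/(2V_c)^2$, with
\[
B(n)=64n^4\Big|\sqrt{|2n+1|}-\sqrt{|2n-1|}\Big|^{12}=n^{-2}\big(1+O(n^{-2})\big).
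\]
As in \cite{ck}, states have no component at $n=0$. We therefore delete that point from the sector $\epsilon=0$, keeping it only as an intermediate index in (\ref{H}). After wave functions are multiplied by $(|n|B)^{1/2}$, the full constraint becomes
\be
-\partial_\tau^2\psi=\Theta\psi,\qquad \Theta=B^{-1/2}RB^{-1/2},\qquad R=|n|^{-1/2}H|n|^{-1/2}.
\ee
Physical states are the solutions $\psi_\tau=e^{-i\tau\sqrt\Theta}\psi_0$, with the $\ell^2$ norm, and the scalar momentum is represented by $\sqrt\Theta$.

The density that appears in the constraint is $\frac12p_\phi^2\widehat{V^{-2}}$, which we order symmetrically. The expansion is $\dot V/V$ in proper time, obtained from the commutator of the constraint with $V$. Acting on $\psi_\tau$, these operators are
\be
\hat\rho=\rho_cB^{1/2}\Theta B^{1/2}=\rho_cR,\qquad\hat\theta=\theta_cX,\qquad X=i[R,|n|].
\ee
The sign of $X$ is chosen so that it is positive when the volume grows with $\tau$.

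All these operators are five-diagonal matrices, and their form is invariant under $n\to-n$. For $n\ge3$, Eq.~(\ref{H}) gives
\be\label{entries}
\begin{gathered}
R_{nn}=\frac{(n+1)^{2\alpha}+(n-1)^{2\alpha}}{4n^{2\alpha}}+\sigma D^2+W,\qquad R_{n,n+2}=-\frac{(n+1)^{2\alpha}}{4[n(n+2)]^\alpha},\\
R_{n,n+1}=\frac{i\sigma}{2}\,\frac{n^{2\alpha}D(n)+(n+1)^{2\alpha}D(n+1)}{[n(n+1)]^\alpha},
\end{gathered}
\ee
and $X_{n,n+k}=ikR_{n,n+k}$. Write $r=\sum_{|k|\le2}r_k(n)e^{ikb}$ and $t_k=n^2r_k$. When (\ref{entries}) is expanded about the midpoint $n+k/2$, the first order terms cancel. Hence
\be\label{symbol}
R_{n,n+k}=r_k(n+k/2)+O(n^{-2}),\qquad\Theta_{n,n+k}=t_k(n+k/2)+O(1).
\ee
The remainders are smooth in $n$, and each derivative gains a factor $1/n$. Moreover $e^{-i\pi k/2}R_{n,n+k}\ge0$, and likewise for $\Theta$. Pairing $k$ with $-k$, we obtain the row sums
\be\label{rows}
\sum_k|R_{n,n+k}|=r_+(|n|)+O(n^{-2}),\qquad\sum_k|\Theta_{n,n+k}|=t_+(|n|)+O(1).
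\ee
We shall often use Schur's test: the norm of a Hermitian matrix is at most the supremum of its absolute row sums.

\section{Properties of the Constraint: Self-Adjointness and Boundedness}
\label{s4}

All operators are first defined on finitely supported sequences. We shall establish the following properties.
\begin{itemize}
\item[1.] $H$ and $\Theta$ are essentially self-adjoint. In each sector $\Theta$ is positive, has discrete spectrum, and has $O(P^{3/2})$ eigenvalues below $P^2$.
\item[2.] In each sector $\hat\rho$ and $\hat\theta$ are bounded. Their essential spectra are $[0,\rho_c]$ and $[-\theta_c,\theta_c]$.
\item[3.] Each of $\hat\rho$ and $\hat\theta$ is bounded uniformly in $\epsilon$ if and only if $\mu\ge\alpha$. If $\mu<\alpha$, then as $\epsilon\to0$
\be\label{blow}
\|\hat\rho\|_\epsilon\sim2^{2\mu-1}|\epsilon|^{-2(\alpha-\mu)}\rho_c,\qquad\|\hat\theta\|_\epsilon\to\infty .
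\ee
For $(\alpha,\mu)=(0,1/2)$, in every sector,
\be\label{opb}
\|\hat\rho\|\le\rho_c\big[1+2\sigma D_c+(1+\gamma^2)D_c^2\big],\qquad\|\hat\theta\|\le\theta_c(1+2\sigma D_c).
\ee
\end{itemize}

\noindent{\bf Property 1.} For $\sigma=0$ this is essentially known \cite{skl,klp}. For $\sigma=1$, self-adjointness of $H$ is asserted in \cite{ck}, but the argument there uses only that the matrix is symmetric with finite rows. That is not enough, because the double sum claimed to be real need not converge absolutely. The flat model with a small positive cosmological constant is a counterexample to the general claim \cite{kp}. We use instead a discrete version of Wienholtz's cutoff argument \cite{wien}.

Let $Y$ be $H$ or $\Theta$. Then $Y\ge0$ and its entries are $O(1+n^2)$. By Theorem X.26 of \cite{rs}, it suffices to show that any $\psi\in\ell^2$ solving the difference equation $(Y+1)\psi=0$ vanishes. Let $\chi_n=\chi(n/N)$, where $\chi$ is real, smooth, compactly supported and equal to 1 on $[-1,1]$. Then
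\[
0={\rm Re}\langle\chi^2\psi,(Y+1)\psi\rangle=\langle\chi\psi,(Y+1)\chi\psi\rangle+\frac12\sum_{m,n}(\chi_m-\chi_n)^2\,\bar\psi_mY_{mn}\psi_n ,
\]
and all sums are finite. The numbers $(\chi_m-\chi_n)^2|Y_{mn}|$ are bounded uniformly in $N$, and vanish for $|n|<N-2$. Hence $\|\chi\psi\|^2\le C\sum_{|n|\ge N-2}|\psi_n|^2\to0$, and $\psi=0$.

Finally, in each sector $\Theta\ge AW/B\ge c|n|^{4/3}$ for some $c>0$. The remaining claims follow from the min-max principle.

\medskip
\noindent{\bf Property 2.} We argue as in \cite{klp}. By (\ref{symbol}), the entries of $R-\sin^2b$ and of $X-\sgn(n)\sin2b$ tend to zero as $|n|\to\infty$, so both differences are compact. Decoupling the two half-lines is a finite rank change. What remains are Toeplitz operators with symbols $\sin^2b$ and $\pm\sin2b$, whose essential spectra are $[0,1]$ and $[-1,1]$.

\medskip
\noindent{\bf Property 3.} Write $R=Z^\dagger Z+AW$, where $Z=wTu$, $w=|n|^\alpha A^{1/2-\mu}$ and $u=|n|^{-\alpha}A^\mu$. The nonzero entries of $Z$ satisfy
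\[
|Z_{nn}|=\sigma A^{1/2}|D|\le D_c,\qquad|Z_{n\pm1,n}|=\tfrac12w(n\pm1)u(n).
\]
Also $AW\le(1+\gamma^2)D_c^2$. For $|n|\ge1/2$ we have $w(n\pm1)u(n)\le\sqrt3$. The only point of the sector that can have $|n|<1/2$ is $n=\epsilon$. There $u(\epsilon)=2^\mu|\epsilon|^{\mu-\alpha}$, while $w(\epsilon\pm1)$ is bounded and tends to 1 as $\epsilon\to0$.

If $\mu\ge\alpha$, all entries of $Z$ are uniformly bounded. So are those of $R$, and those of $X$, since $|X_{n,n+k}|\le|k||R_{n,n+k}|$.

If $\mu<\alpha$, then $Z$ is a uniformly bounded operator plus a single column whose norm is asymptotic to $u(\epsilon)/\sqrt2$. This gives the first part of (\ref{blow}). The second part follows from
\[
|X_{\epsilon,\epsilon+2}|\ge|R_{\epsilon,\epsilon+2}|=\tfrac14u(\epsilon)\,w(\epsilon+1)^2\,u(\epsilon+2)\to\infty .
\]

For $(\alpha,\mu)=(0,1/2)$ we have $R=A^{1/2}T^2A^{1/2}+AW$, so
\[
R_{nn}\le\tfrac12+(1+\gamma^2)D_c^2,\qquad|R_{n,n\pm1}|\le\sigma D_c,\qquad|R_{n,n\pm2}|\le\tfrac14 .
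\]
Schur's test now gives (\ref{opb}).

\medskip
We add three remarks.\\
i) For the two orderings of \cite{ck}, $\|\hat\rho\|_\epsilon/\rho_c$ diverges like $\frac12|\epsilon|^{-1}$ and $\frac12|\epsilon|^{-1/3}$. The state concentrated at $n=\epsilon$ realizes this divergence, although the effective density tends to zero there. On the other hand, (\ref{opb}) reproduces (\ref{eff}) as an operator inequality, and for $\sigma=1$ it improves the effective bound on $\theta$.\\
ii) Without inverse corrections, $A\equiv1$ and $R_{\epsilon\epsilon}\ge\gamma^2D(\epsilon)^2$ diverges for every ordering. An absolute bound on the density thus needs both the corrections and $\mu\ge\alpha$.\\
iii) One could force uniform boundedness by dividing $H$ by a regularized volume. The result would no longer be the density that appears in the constraint.

\section{Properties of Physical States: Optimal Bounds}
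\label{s5}

From now on the sector and the ordering are fixed, and the positive constants $c,C$ may depend on them. We write $O(P^{-\infty})$ for a quantity that decays faster than every power. Let $E_P$ be the spectral projector of $\sqrt\Theta$ on $[P,\infty)$. Since $E_P$ commutes with the evolution, the suprema of $\langle\hat\rho\rangle$ and $|\langle\hat\theta\rangle|$ over all times and all normalized states in its range are
\[
\rho_{\max}(P)=\rho_c\|E_PRE_P\|,\qquad\theta_{\max}(P)=\theta_c\|E_PXE_P\|.
\]
The following properties hold for large $P$.
\begin{itemize}
\item[4.] Let $0\le x\le n_P$. For every state in the range of $E_P$, at every time, the probability that $|n|\le n_P-x$ is at most $C\exp(-c\,x^{3/2}P^{-1/2})$.
\item[5.] The maximum density is
\be\label{airy}
\rho_{\max}(P)=\rho_c\big[r_P-(a_1+o(1))\,\ell^{-2}\big].
\ee
In view of (\ref{rP}), this gives (\ref{main1}) and (\ref{main2}).
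\item[6.] The maximum expansion is
\be\label{thmax}
\frac{\theta_{\max}(P)}{\theta_c}=\begin{cases}1+2^{1/3}dP^{-1/3}+o(P^{-1/3}),&\sigma=1,\\1+O(P^{-2}),&\sigma=0.\end{cases}
\ee
\end{itemize}

\noindent{\bf Property 4.} We use Chebyshev polynomials, as in \cite{dms,carne}. We may assume $x\ge4$. Let $\Theta'$ be the compression of $\Theta$ to $|n|\le n_P-x/2$. Since $t_+'\ge P/2$ on $[n_P/2,n_P]$, Schur's test and (\ref{rows}) give
\[
0\le\Theta'\le P^2-xP/4+C\le\Lambda:=P^2-xP/8 .
\]
Let $j=\lfloor x/4\rfloor$ and $f(y)=\mathcal T_j(2y/\Lambda-1)$, with $\mathcal T_j$ the Chebyshev polynomial of degree $j$. Then $|f|\le1$ on $[0,\Lambda]$. For $y\ge P^2$ the argument of $\mathcal T_j$ is at least $1+x/4P$, so $f(y)\ge\frac12(1+\sqrt{x/2P})^j$.

Suppose $\psi$ is supported in $|n|\le n_P-x$. Each application of $\Theta$ enlarges the support by at most 2, so $f(\Theta)\psi=f(\Theta')\psi$. Therefore
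\[
\tfrac12\big(1+\sqrt{x/2P}\big)^j\|E_P\psi\|\le\|f(\Theta)\psi\|\le\|\psi\| .
\]
This bounds $\|E_P\mathbf 1_{|n|\le n_P-x}\|$, which equals $\|\mathbf 1_{|n|\le n_P-x}E_P\|$, and the claim follows.

\medskip
\noindent{\bf Property 5.} Recall that $a_1$ is the lowest eigenvalue of $-\partial_x^2+x$ on $x>0$ with the Dirichlet condition. Let $a(L)$ be the bottom of the spectrum when the potential $x$ is replaced by $U(x)=\min(x,L)$. Then $a(L)\uparrow a_1$ as $L\to\infty$. Indeed, normalized near-minimizers are bounded in $H^1$ and have mass $O(1/M)$ beyond $x=M\le L$. A subsequence thus converges in $L^2$, and Fatou's lemma applies.

{\em Upper bound.} Fix $\delta,L>0$ and put $m=n_P-\delta\ell$. Since $\ell\ge cP^{4/9}$, Property 4 shows that a unit vector in the range of $E_P$ has norm $O(P^{-\infty})$ on $|n|\le m$. As $R$ is bounded, it is enough to estimate $R$ on vectors supported in $|n|>m$. The two signs of $n$ then decouple, and we take $n>m$.

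Let $\varphi_n=|\psi_n|$. We bound $\langle\psi,R\psi\rangle$ by $\sum|R_{nn'}|\varphi_n\varphi_{n'}$, and use
\[
2\varphi_n\varphi_{n+1}\le\varphi_n^2+\varphi_{n+1}^2,\qquad2\varphi_n\varphi_{n+2}=\varphi_n^2+\varphi_{n+2}^2-(\varphi_{n+2}-\varphi_n)^2 .
\]
By (\ref{symbol}) and (\ref{rows}),
\be\label{form}
\langle\psi,(r_P-R)\psi\rangle\ge\frac14\sum_n(\varphi_{n+2}-\varphi_n)^2+\sum_n\big(r_P-r_+(n)\big)\varphi_n^2-CP^{-2}\|\psi\|^2 .
\ee
The function $r_+$ is decreasing, and $r_+'=-\ell^{-3}(1+o(1))$ on $[m,m+L\ell]$. So, uniformly for $n>m$,
\[
r_P-r_+(n)\ge\ell^{-2}\big[U\big((n-m)/\ell\big)-\delta-o(1)\big].
\]

The right side of (\ref{form}) splits into two sublattices of step 2. On each, number the values $\varphi_0=0,\varphi_1,\dots$, starting from the last point with $n\le m$. Let $s=2/\ell$, and let $f$ be the piecewise linear function with $f(js)=\varphi_j$. Then
\begin{gather*}
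\int f'^2=\frac1s\sum(\varphi_{j+1}-\varphi_j)^2,\qquad s\sum\varphi_j^2=\int f^2+\frac{s^2}{6}\int f'^2,\\
\int Uf^2\le s\sum\big(U(js)+s\big)\varphi_j^2 .
\end{gather*}
The last inequality holds because $f^2$ lies below the linear interpolation of the $\varphi_j^2$. Also, $js$ differs from the corresponding value of $(n-m)/\ell$ by at most $s$. We insert these relations in (\ref{form}), and use $\int(f'^2+Uf^2)\ge a(L)\int f^2$ and $P^{-2}=o(\ell^{-2})$. The result is
\[
\langle\psi,(r_P-R)\psi\rangle\ge\ell^{-2}\big(a(L)-\delta-o(1)\big)\|\psi\|^2 .
\]
Letting $P\to\infty$, and then $L\to\infty$ and $\delta\to0$, gives the upper bound in (\ref{airy}).

{\em Lower bound.} For $f\in C_c^\infty(0,\infty)$ put
\[
\psi_f(n)=\ell^{-1/2}e^{-i\pi n/2}f(x),\qquad x=(n-n_P)/\ell .
\]
The phase is such that $R$ and $\Theta$ act on $f$ through the moduli of their entries. On the support of $\psi_f$ we have $\sum_kk|R_{n,n+k}|=O(1/P)$ and $\frac12\sum_kk^2|R_{n,n+k}|=1+o(1)$. Taylor expansion of $f(x+k/\ell)$, together with (\ref{rows}), gives in norm
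\be\label{trial}
(r_P-R)\psi_f=\ell^{-2}\psi_{xf-f''}+o(\ell^{-2}).
\ee
The infimum of $\int(|f'|^2+x|f|^2)/\int|f|^2$ over such $f$ is $a_1$. The proof is therefore complete once we show that
\be\label{leak}
\|(1-E_P)\psi_f\|=O(P^{-\infty}).
\ee

Let $M=(\Theta-P^2)/(\ell\,t_+'(n_P))$. We expand in the same way, using $\sum_kk|\Theta_{n,n+k}|=O(P)$, $|\Theta_{n,n+k}|=O(P^2)$ and $t_+''=O(1)$. This gives $M\psi_f=\psi_{xf}$ up to terms of orders $\ell/P$, $\ell^{-2}$ and $P/\ell^3$, all of which are $O(P^{-1/3})$. Writing the Taylor remainder in integral form, and recalling that the remainders in (\ref{symbol}) can be differentiated, we obtain
\[
M\psi_f=\psi_{xf}+P^{-1/3}\psi_{f_1},\qquad\|f_1\|_{C^j}\le C_j\|f\|_{C^{j+2}} .
\]
Here $f_1$ is supported within a distance $2/\ell$ of the support of $f$.

Now let $e$ be a normalized eigenvector of $M$ with eigenvalue $y<0$. The function $\tilde f=f/(x-y)$ has derivatives bounded uniformly in $y$, and $(M-y)\psi_{\tilde f}=\psi_f+P^{-1/3}\psi_{\tilde f_1}$. Hence
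\[
\langle e,\psi_f\rangle=-P^{-1/3}\langle e,\psi_{\tilde f_1}\rangle .
\]
For any fixed $N$ this step can be repeated $N$ times, because the supports stay away from $x=0$ when $P$ is large. So $|\langle e,\psi_f\rangle|\le C_NP^{-N/3}$, uniformly in $e$. By Property 1 there are only $O(P^{3/2})$ such eigenvectors, and (\ref{leak}) follows.

\medskip
\noindent{\bf Property 6.} By Property 4, we may replace a unit vector $\psi$ in the range of $E_P$ by its restriction to $|n|\ge P/2$, with error $O(P^{-\infty})$. In that region (\ref{symbol}) gives
\[
X=\sgn(n)\sin2b-\sigma\big(|D|\cos b+\cos b\,|D|\big)+O(P^{-2}),
\]
and therefore
\be\label{Xb}
|\langle\psi,X\psi\rangle|\le\|(\sin2b)\psi\|+2\sigma\|D\psi\|\,\|(\cos b)\psi\|+O(P^{-2}).
\ee
Since $1-E_P$ has finite rank, Property 2 implies $\theta_{\max}\ge\theta_c$. This settles the case $\sigma=0$.

Let $\sigma=1$. For the upper bound we need only consider states with $|\langle\psi,X\psi\rangle|\ge1$. As $\|D\psi\|=O(P^{-1/3})$, Eq.~(\ref{Xb}) forces $\|(\cos2b)\psi\|=o(1)$. In particular $\|(\cos b)\psi\|^2=\frac12+o(1)$.

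We claim that the norm of $\psi$ on $|n|\le yP$ is $o(1)$ for every $y<\sqrt2$. Choose $y<y'<\sqrt2$ and $y'^2/2<\nu<1$. Let $\chi$ be a smooth function of $n/P$, equal to 1 for $|n|\le yP$ and to 0 for $|n|\ge y'P$. On its support $\Theta=\frac12|n|(1-\cos2b)|n|+O(P^{5/3})$, and $[\cos2b,|n|\chi]$ is uniformly bounded. Hence
\[
\langle\chi\psi,\Theta\chi\psi\rangle\le\tfrac12y'^2P^2\|\chi\psi\|^2+o(P^2).
\]
Next take $F\in C_c^\infty(\mathbb R)$, equal to 1 on $[0,\nu]$ and to 0 on $[1,\infty)$. Since $\|[\Theta,\chi]\|=O(P)$, the Fourier representation of $F$ gives $\|[F(\Theta/P^2),\chi]\|=O(1/P)$. Thus $F(\Theta/P^2)\chi\psi=O(1/P)$, and
\[
\langle\chi\psi,\Theta\chi\psi\rangle\ge\nu P^2\|\chi\psi\|^2-o(P^2).
\]
Together the two inequalities give $\|\chi\psi\|=o(1)$, which proves the claim. It follows that $\|D\psi\|\le d(\sqrt2P)^{-1/3}(1+o(1))$, and (\ref{Xb}) yields the upper bound in (\ref{thmax}).

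For the lower bound, take $y>\sqrt2$, a normalized $f\in C_c^\infty(\mathbb R)$, and
\[
\psi(n)=P^{-1/4}e^{-3\pi in/4}f\big((n-yP)/\sqrt P\big).
\]
By (\ref{symbol}),
\[
X\psi=\big(1+\sqrt2D(yP)\big)\psi+O(P^{-1/2}),\qquad\Theta\psi=t_0\psi+O(P^{3/2}),
\]
where $t_0=t(yP,-3\pi/4)\ge y^2P^2/2$. The second relation implies $\|(1-E_P)\psi\|=O(P^{-1/2})$. Hence $\theta_{\max}/\theta_c\ge1+\sqrt2\,d(yP)^{-1/3}-O(P^{-1/2})$, and we let $y\downarrow\sqrt2$.

\medskip
Two consequences are worth noting.\\
i) In every sector $\hat\rho$ has infinitely many eigenvalues above $\rho_c$. Indeed $r_P-1\gg\ell^{-2}$, so (\ref{trial}) gives $\langle\psi_f,R\psi_f\rangle>\|\psi_f\|^2$ for large $P$. For a rapidly increasing sequence of values of $P$, the supports of these vectors are far apart, and the min-max principle applies. In contrast with the flat case \cite{klp}, the excess over $\rho_c$ is attained at arbitrarily large volume and momentum.\\
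ii) The proofs use only Properties 1 and 2 and the form of the matrices at large $|n|$. Properties 4--6 therefore hold unchanged without inverse corrections, that is, for $A\equiv1$ and $B=n^{-2}$.

\section{Effective Theory}
\label{s6}

We now derive Eqs.~(\ref{eom}) from the quantum evolution. This section has two parts. The first states the result, and the second proves it.

\subsection{The two bounces}

Let $\omega$ be large, and let $(n,b)=(q(\tau),p(\tau))$ be a solution of (\ref{eom}) with $q>0$. Put $y=q(\sin p-\sigma D)$, so that
\be\label{orbit}
y^2+q^2W=\omega^2,\qquad\dot q/q=(y/\omega)\cos p .
\ee
It follows that $c\omega\le q\le C\omega^{3/2}$ and $qD\le\omega/\gamma$.

The orbit consists of four arcs, labelled by the signs of $y$ and $\cos p$. They join at the recollapses, where $y=0$ and $q$ is of order $\omega^{3/2}$, and at the bounces, where $\sin p=\pm1$. The two kinds of bounce alternate \cite{ck2}, and there
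\be\label{two}
q=\omega\big[1\pm\sigma d\omega^{-1/3}+O(\omega^{-2/3})\big],\qquad\rho=\rho_c\big[1\mp2\sigma d\omega^{-1/3}+O(\omega^{-2/3})\big].
\ee
As functions of $\ln q$, the factors $|y|/\omega$ and $|\cos p|$ in (\ref{orbit}) each have a square root zero at one end of an arc, and approach 1 exponentially away from it. Consecutive bounces are therefore $\ln\omega+O(1)$ apart in $\tau$.

Let $V_{\rm eff}$, $\rho_{\rm eff}$ and $\theta_{\rm eff}$ be the values of the observables along this solution. We shall prove the following.
\begin{itemize}
\item[7.] There is a normalized physical state with $\|(\sqrt\Theta-\omega)\psi_0\|\le C\omega^{2/5}$ such that, for all $|\tau|\le\omega^{1/5}$ and $L>0$, each of the quantities
\[
\frac{|V-V_{\rm eff}|}{V_{\rm eff}},\qquad\frac{|\rho-\rho_{\rm eff}|}{\rho_{\rm eff}},\qquad\frac{|\theta-\theta_{\rm eff}|}{\theta_c\sqrt{\rho_{\rm eff}/\rho_c}}
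\]
exceeds $L\omega^{-2/5}$, when measured at time $\tau$, with probability at most $C(L^{-2}+|\tau|\omega^{-1/5})$.
\end{itemize}
For $L=\omega^{1/30}$ the tolerance is $\omega^{-11/30}$, much smaller than the splitting $\omega^{-1/3}$ in (\ref{two}). Thus, in the connection based theory, the exact state distinguishes the two bounces with probability tending to one at each bounce, for any number of cycles that is $o(\omega^{1/5}/\ln\omega)$.

\subsection{Proof of Property 7}

We use the Gaussian wave packets of Heller and Hagedorn \cite{heller,hag}. The usual error estimates grow exponentially in time, which is of no use when a single cycle lasts $\ln\omega$. We avoid this growth by measuring deviations in units adapted to the orbit. Constants below do not depend on $\omega$ or $\tau$.

\medskip
\noindent{\em The linearized flow.} On the complex polydisc $|n-q|\le q/2$, $|b-p|\le\omega/q$, the function $t$ is holomorphic. By (\ref{orbit}) it is bounded there by $C\omega^2$. Cauchy's estimates give, on the polydisc of half that size,
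\be\label{cauchy}
|\partial_n^j\partial_b^kh|\le C_{jk}\,\omega\,q^{-j}(q/\omega)^k .
\ee
Use the scaled deviations $(\xi,\zeta)=(\delta n/q,\ q\,\delta b/\omega)$. They obey a linear equation with matrix
\[
\mathcal M=\begin{pmatrix}h_{nb}-\dot q/q&\omega h_{bb}/q^2\\-q^2h_{nn}/\omega&-h_{nb}+\dot q/q\end{pmatrix},
\]
which is traceless and, by (\ref{cauchy}), bounded.

One solution is the bounded vector $e=(\dot q/q,\ q\dot p/\omega)$. It also satisfies $|e|\ge c$. To see this, note that on the orbit
\[
\frac\omega q\,\partial_bt=2\omega y\cos p,\qquad q\,\partial_nt=2y^2+\tfrac23\sigma yqD+\big(\tfrac43+o(1)\big)q^2W .
\]
If $|y|qD\le\omega^2$, the second expression is at least $\omega^2/2$. Otherwise $|y|\ge\gamma\omega$ and $qD\ge\omega$. Then $|\sin p|\le\omega/q+D\le2D=o(1)$, and the first expression has modulus at least $\gamma\omega^2$.

Let $e_0$ be the vector orthogonal to $e$ with $e\wedge e_0=1$. Since $\mathcal M$ is traceless, $\dot e_0-\mathcal Me_0$ is a multiple of $e$, and the coefficient is bounded. Hence there is a second solution $\tilde e=e_0+s(\tau)e$, with $|s|\le C|\tau|$ and $e\wedge\tilde e=1$. Put $K=\omega^{1/10}$ and take the complex solution $(\xi,\zeta)=Ke+i\tilde e/K$. For $|\tau|\le K^2$,
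\be\label{xz}
{\rm Im}(\bar\xi\zeta)=1,\qquad|\xi|,|\zeta|\le CK,\qquad|\xi|\ge c/K .
\ee

\medskip
\noindent{\em The wave packet.} Let $Q=q\xi$ and $z=\omega\zeta/(q^2\xi)$. Then ${\rm Im}\,z=\omega/|Q|^2$ and $q|z|\le CK^2\omega/q$. The linearized equations become
\[
\dot Q/Q=h_{nb}+zh_{bb},\qquad\dot z=-(h_{nn}+2zh_{nb}+z^2h_{bb}).
\]
With $x=n-q$ and $\dot{\mathcal S}=p\dot q-h$, define
\be
\Phi_\tau(n)=(\omega/\pi)^{1/4}Q^{-1/2}\exp i\big(\mathcal S+px+\tfrac12zx^2\big).
\ee
In terms of $\eta=\sqrt\omega\,x/|Q|$, we have $|\Phi|^2\propto e^{-\eta^2}$. The width in $n$ is at least $c\omega^{2/5}$. So $\|\Phi_\tau\|=1+o(1)$, and all moments of $\eta$ are bounded.

The region $|\eta|>\omega^{1/5}$ contributes $O(\omega^{-\infty})$ to every norm below, because all prefactors grow polynomially. In the remaining region put $b=p+zx$. By (\ref{xz}),
\be\label{small}
|x|/q\le CK\omega^{-1/2}|\eta|,\qquad q|b-p|/\omega\le CK\omega^{-1/2}|\eta|,
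\ee
so $(n,b)$ lies in the polydisc where (\ref{cauchy}) holds.

We have $\Phi(n+k)=e^{ikb}e^{izk^2/2}\Phi(n)$. Insert this in (\ref{symbol}) and expand to first order in $z$ and in the shift $k/2$. Since $\partial_n^jt_k=O(q^{2-j})$, the remainder for $\Theta$ is $O(1+q|z|+q^2|z|^2)=O(K^4)$. Hence
\be\label{act}
\frac{(\Theta\Phi)(n)}{2\omega\,\Phi(n)}=h(n,b)-\frac i2(h_{nb}+zh_{bb})(n,b)+O(K^4/\omega).
\ee
Direct differentiation gives, with all coefficients evaluated at $(q,p)$,
\be\label{dt}
\frac{i\partial_\tau\Phi}{\Phi}=h+(h_n+zh_b)x+\frac12(h_{nn}+2zh_{nb}+z^2h_{bb})x^2-\frac i2(h_{nb}+zh_{bb}).
\ee
The first three terms of (\ref{dt}) are the second order Taylor polynomial of $h(n,b)$. By (\ref{cauchy}) and (\ref{small}), the difference between (\ref{act}) and (\ref{dt}) is $O\big(K^3\omega^{-1/2}(1+|\eta|^3)\big)$. Since $K^3\omega^{-1/2}=\omega^{-1/5}$, Duhamel's formula yields
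\be\label{duh}
\|e^{-i\tau\Theta/2\omega}\Phi_0-\Phi_\tau\|\le C|\tau|\omega^{-1/5}.
\ee

\medskip
\noindent{\em The square root.} We have $(h_n+zh_b)Q=\omega\,e\wedge(\xi,\zeta)=i\omega/K$. So the linear term in (\ref{dt}) has modulus $\omega^{2/5}|\eta|$. The remaining terms, apart from $h=\omega/2$, are $O(K^2(1+\eta^2))$. Therefore
\[
\|(\sqrt\Theta-\omega)\Phi_0\|\le\omega^{-1}\|(\Theta-\omega^2)\Phi_0\|\le C\omega^{2/5}.
\]
Now use the identity
\[
\sqrt\Theta=\frac\omega2+\frac{\Theta}{2\omega}-\frac{(\sqrt\Theta-\omega)^2}{2\omega}
\]
and the inequality $|e^{is}-1|^2\le2|s|$. By the spectral theorem, dropping the last term changes $e^{-i\tau\sqrt\Theta}\Phi_0$ by a vector of squared norm at most $C|\tau|\omega^{-1/5}$. Combining this with (\ref{duh}), for $|\tau|\le\omega^{1/5}$,
\be\label{norm}
\|e^{-i\tau\sqrt\Theta}\Phi_0-e^{-i\omega\tau/2}\Phi_\tau\|^2\le C|\tau|\omega^{-1/5}.
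\ee

\medskip
\noindent{\em The observables.} The expansion that gave (\ref{act}) applies also to $R$ and $X$. The function $h$ is replaced by $r$ and $\partial_br$, and the remainder becomes $O(K^4/q^2)$. These two functions obey (\ref{cauchy}) with the prefactor $\omega$ replaced by $\omega^2/q^2$ and $\omega/q$. Since $K\omega^{-1/2}=\omega^{-2/5}$, Eq.~(\ref{small}) shows that
\[
\frac1q\,\|(|n|-q)\Phi_\tau\|,\qquad\frac{q^2}{\omega^2}\,\|(R-r(q,p))\Phi_\tau\|,\qquad\frac q\omega\,\|(X-\partial_br(q,p))\Phi_\tau\|
\]
are all $O(\omega^{-2/5})$. Note that $\omega^2/q^2=\rho_{\rm eff}/\rho_c$. Chebyshev's inequality and (\ref{norm}) now give Property 7, with $\psi_0=\Phi_0/\|\Phi_0\|$.

\section{Discussion and Conclusions}
\label{s7}

The role of inverse volume corrections in the closed model can now be stated without appeal to effective equations. Within a fixed sector they are not needed to bound the density or the expansion. A bound on the density common to all sectors does need them, and it also needs the condition $\mu\ge\alpha$ on the ordering. The effective theory cannot see this condition, because all the operators (\ref{H}) have the same effective Hamiltonian. Any use of the absolute bound as a cutoff, for instance in the measure for inflation suggested in \cite{ck}, therefore presupposes a suitable ordering.

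For large universes these ambiguities disappear. No state of momentum at least $P$ has an appreciable probability of being found well below the effective bounce volume. Its mean density can exceed $\rho_c$, but only by the amounts given in (\ref{main1}) and (\ref{main2}). The optimal bound lies slightly below the effective bounce density, and the reason is simple. Reaching that density would require both $n=n_P$ and $b=-\pi/2$, and the Airy term is the least cost of localizing both variables.

Our results have limits. Properties 4--7 are asymptotic and concern a massless scalar field with no cosmological constant. How large the momentum must be may depend on the sector. Property 7 concerns one family of states, and we do not claim that its time scale $\omega^{1/5}$ is optimal. Extending the optimal bounds to a scalar potential and to the Bianchi IX model are natural next steps.

\end{document}
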